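\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
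\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The \'etale open topology over the fraction field of a henselian pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a domain, henselian along a nonzero ideal $I$. We show that the \'etale open topology over $\Frac(R)$ is the adic topology of the normalization of $R$ when $R$ satisfies Krull's graded criterion for being completely integrally closed, when $R$ is Noetherian and $R/I$ is Nagata, and when $R$ is the unit ball of a Tate algebra. The same holds over finite extensions. For an arbitrary domain $D$, the \'etale open topology over the fraction field of $D[[t_1,\ldots,t_n]]$ is the adic topology exactly when the complete integral closure of $D$ is a fractional ideal. We also construct a two-dimensional normal Noetherian domain, complete along a prime element, over whose fraction field the \'etale open topology is not a field topology.
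\end{abstract}

\maketitle

\section{Introduction}
Rings are commutative and unital, and the letters $K,L$ denote fields.
Johnson, Tran, Walsberg and Ye \cite{JTWY} attached to each $K$-variety a topology on its set of $K$-points, the \'etale open topology $\cE_K$.
A domain $R$ with fraction field $K$ and nonzero Jacobson radical gives a second topology on the same sets.
Indeed, the sets $aR+b$ with $a\in K^\times$ and $b\in K$ are a basis for a field topology on $K$, the \textbf{$R$-adic topology}.
When we say that one of these topologies refines, or agrees with, another, we mean that it does so on the $K$-points of every $K$-variety.

For local rings the two were compared by Johnson, Walsberg and Ye \cite{JWY}, and then by Dittmann, Walsberg and Ye \cite{DWY}.

\begin{fact}\label{fact:old}
Let $R\ne K$ be a local domain with fraction field $K$.
\begin{enumerate}
\item For henselian $R$, the $R$-adic topology refines $\cE_K$ \cite[Theorem 1.2]{JWY}.
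\item $\cE_K$ refines the $R$-adic topology when $R$ is regular \cite[Theorem 1.2]{JWY}, and when $R$ is quasi-excellent \cite{DWY}.
\item For $R$ henselian, Noetherian and one-dimensional, the two topologies agree exactly when $R$ has finite normalization \cite[Corollary 3.5]{DWY}.
\end{enumerate}
\end{fact}

Henselianity alone does not make the topologies agree.
By \cite[Theorem A]{LIH} the fraction field of a henselian local domain $R\ne K$ can be pseudofinite, and then $\cE_K$ does not come from a field topology \cite{DWY}.

In this paper we extend Fact~\ref{fact:old} to rings which need be neither local nor Noetherian.
Henselian pairs take the place of henselian local rings, as they do in Pop's theorem on largeness \cite{Pop}.
Our substitute for regularity is the following.
An element $x$ of the fraction field of a domain $D$ is \textbf{almost integral} over $D$ if there is a nonzero $c\in D$ with $cx^n\in D$ for all $n$.
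These elements form a ring $D^c$, the complete integral closure, and $D$ is \textbf{completely integrally closed} if $D=D^c$.
By a \textbf{Krull filtration} on $R$ we mean a chain of ideals $R=I_0\supseteq I_1\supseteq\cdots$ with $I_iI_j\subseteq I_{i+j}$ such that
\begin{itemize}
\item $\gr R=\bigoplus_j I_j/I_{j+1}$ is a completely integrally closed domain, and
\item $aR=\bigcap_j(aR+I_j)$ for every $a\in R$, including $a=0$.
\end{itemize}
The second condition follows from the first when $R$ is separated and complete for the filtration.
By a theorem of Krull, a ring with such a filtration is completely integrally closed \cite[V, \S1, no.~4]{Bourbaki}.

\begin{theorem}\label{thm:main}
Let $R$ be a domain with fraction field $K$, and let $I$ be a nonzero ideal contained in the Jacobson radical of $R$.
Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ has a Krull filtration with $I_1=I$.
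\item $R$ is Noetherian and $R/I$ is a Nagata ring.
\item $R=k^\circ\langle X_1,\ldots,X_n\rangle$ and $I=\varpi R$, where $n\ge1$, $k$ is a complete non-archimedean field, and $\varpi\in k$ satisfies $0<|\varpi|<1$.
\end{enumerate}
Let $S$ be the integral closure of $R$ in a finite extension $L$ of $K$. Then:
\begin{enumerate}
\item $\cE_L$ refines the $S$-adic topology.
\item If $R$ is henselian along $I$ then $\cE_L$ agrees with the $S$-adic topology.
\end{enumerate}
\end{theorem}

The powers of the maximal ideal of a regular local ring form a Krull filtration, so the regular case of Fact~\ref{fact:old}.2 is an instance of (a).
But (a) imposes no finiteness condition.
It covers every domain which is complete along a nonzero element $t$ with $R/tR$ a completely integrally closed domain.
Examples are Fontaine's ring $A_{\mathrm{inf}}$, and $D[[t]]$ for $D$ a rank one valuation ring, the ring of all algebraic integers, or the ring of entire functions.
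Case (b) includes every quasi-excellent domain with nonzero Jacobson radical, though its hypothesis concerns only the quotient $R/I$.
By (c) and Noether normalization, if $A$ is a normal affinoid domain of positive dimension then the \'etale open topology over $\Frac(A)$ is the adic topology of the ring $A^\circ$ of power-bounded elements.

The motivating example of \cite{JWY} is a power series ring over a field.
We determine exactly which coefficient rings can replace the field.

\begin{theorem}\label{thm:series}
Let $D$ be any domain, $n\ge1$, $R=D[[t_1,\ldots,t_n]]$ and $K=\Frac(R)$.
\begin{enumerate}
\item $\cE_K$ agrees with the $R$-adic topology if and only if $cD^c\subseteq D$ for some nonzero $c\in D$.
\item If $D$ is Noetherian or normal then $\cE_K$ agrees with the $R^c$-adic topology.
\end{enumerate}
\end{theorem}

These results suggest that $\cE_K$ should be the $R^c$-adic topology whenever $R$ is complete along a nonzero ideal, or at least whenever $R$ is also Noetherian.
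This is false.

\begin{theorem}\label{thm:example}
There is a $\Qq$-algebra $R$ with a prime element $t$ such that:
\begin{enumerate}
\item $R$ is a two-dimensional normal Noetherian domain,
\item $R$ is $t$-adically complete, and
\item the \'etale open topology over $\Frac(R)$ is not induced by any field topology.
\end{enumerate}
\end{theorem}

Hence the Nagata condition cannot be dropped from (b), and in (a) it is not enough for $\gr R$ to be a Noetherian domain.
Nor is it enough for $\gr R$ to be a normal domain, see Remark~\ref{rem:normal}.

Theorem~\ref{thm:main} has the following consequence for definability in the language of rings.

\begin{corollary}\label{cor:def}
Let $R$ be a Noetherian domain which is henselian along a nonzero ideal $I$ with $R/I$ Nagata.
Then the normalization of $R$ is a single \'etale image in $\Frac(R)$.
In particular it is existentially definable in $\Frac(R)$, with parameters.
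\end{corollary}

We briefly describe the proofs.
Both \cite{JWY} and \cite{DWY} rest on a lemma of Jensen and Lenzing \cite{JL} about points of two genus one curves over a regular local ring.
The reduction to regular rings in \cite{DWY} uses Gabber's local uniformization.
We use Fermat curves of large degree, whose symmetric powers embed in abelian schemes.
This device is familiar from the study of points of bounded degree on curves \cite{Frey}, and it lets us pass to finite extensions without resolving anything.
The main work is in Section~\ref{sec:discs}.
There we use saturated models to produce non-Noetherian analogues of two-dimensional regular local rings, and show by infinite descent that Weil's extension theorem holds over them.

\subsection{Conventions and background}
Varieties are separated schemes of finite type over a field.
An \textbf{\'etale image} in $Y(K)$ is the image of $Y'(K)$ under an \'etale morphism $Y'\to Y$ of $K$-varieties, and $\cE_K$ is the topology generated by these sets.
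``Complete'' includes ``separated''.
We need the following results of \cite{JTWY}, which are collected in \cite[Section 1]{JWY} and \cite[Section 2]{LIH}.

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item \'Etale images are closed under finite intersections and under preimages by morphisms. If $N\neq0$ in $K$, the set $K^{\times N}$ of nonzero $N$th powers is an \'etale image.
\item $\cE_K$ refines the topology of any nontrivial valuation on $K$ whose value group is not divisible or whose residue field is not algebraically closed.
\item A field topology refines $\cE_K$ provided that it does so on every $K^n$. It is refined by $\cE_K$ provided that this holds on $K$.
\end{enumerate}
\end{fact}

For $d\ge1$ and a finite set $\cW$ of valuations on $K$, let $\Omega_d(K,\cW)$ be the set of $x\in K$ such that
\begin{itemize}
\item $w(x)>0$ for every $w\in\cW$, and
\item $1+x^N\in K^{\times N}$ for each $N\in\{d+2,d+3\}$ which is nonzero in $K$.
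\end{itemize}
We take two consecutive exponents so that one of them is a unit in any given local ring.

\begin{lemma}\label{lem:open}
Let $R$ be a domain with fraction field $K$ and nonzero Jacobson radical.
If $R$ contains a set $\Omega_d(K,\cW)$, where the members of $\cW$ are as in Fact~\ref{fact:basic}.2, then $\cE_K$ refines the $R$-adic topology.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:basic} the set $\Omega_d(K,\cW)$ is an $\cE_K$-neighbourhood of $0$, and invertible affine maps of $K$ are $\cE_K$-homeomorphisms.
So the additive group $R$ is open, as is each $aR+b$ with $a\neq 0$.
Now use Fact~\ref{fact:basic}.3.
\end{proof}

We say that $R$ is \textbf{henselian along} $I$ if $(R,I)$ is a henselian pair.
This holds when $R$ is complete for a multiplicative filtration with $I_1=I$, and it passes to integral extensions \cite[Tag 09XK]{Stacks}.
By \cite[Tag 09XI]{Stacks} it implies the following property.
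\begin{equation}\tag{H}\label{H}
\text{Every polynomial $Y+h(Y)$ with $h\in I[Y]$ has a root in $R$.}
\end{equation}
The next lemma is Fact~\ref{fact:old}.1 for pairs, and the proof is essentially that of \cite{JWY}.

\begin{lemma}\label{lem:hensel}
Let $R$ be a domain with fraction field $K$, and let $I$ be a nonzero ideal satisfying \eqref{H}.
Then $I$ lies in the Jacobson radical, and the $R$-adic topology refines $\cE_K$.
\end{lemma}

\begin{proof}
If $i\in I$ and $r$ is a root of $Y+i(Y+1)$ then $(1+i)(1+r)=1$. This proves the first claim.
For the second, it suffices to show that an \'etale image $U\subseteq K^n$ containing $0$ is an $R$-adic neighbourhood of $0$.
\'Etale morphisms are locally standard \'etale, so there are $f,g\in K[x_1,\ldots,x_n,y]$ such that $f(0)=0\ne g(0)$, $\frac{\partial f}{\partial y}(0)=1$, and $U$ contains the projection of $\{f=0\ne g\}$.
Take a nonzero $\alpha\in I$ such that $\alpha f$ has coefficients in $I$, and a nonzero $\beta\in\alpha R$ such that $g$ has no zero on $(\beta R)^{n+1}$.
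For $a\in R^n$ the polynomial $\beta^{-1}f(\alpha\beta a,\beta Y)$ lies in $Y+I[Y]$, so it has a root in $R$.
Hence $(\alpha\beta R)^n\subseteq U$.
\end{proof}

In Theorem~\ref{thm:main}, the ideal $IS$ lies in the Jacobson radical of $S$, and $S$ is henselian along $IS$ if $R$ is henselian along $I$.
So by the two lemmas, \emph{both parts of Theorem~\ref{thm:main} follow once we find a set $\Omega_d(L,\cW)\subseteq S$ with $\cW$ as in Lemma~\ref{lem:open}.}

\section{Fermat curves and Weil domains}
Call a domain $T$ a \textbf{Weil domain} if $A(T)=A(\Frac T)$ for every projective abelian scheme $A$ over $T$.
The following is a form of Weil's extension theorem \cite[8.4, Corollary 6]{BLR}.

\begin{fact}\label{fact:weil}
Regular local rings are Weil domains.
\end{fact}

We identify the points of $\Pp^d$ over a field with the nonzero polynomials of degree at most $d$ in a variable $X$, up to scalars.
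Given a finite extension $L/K$ and $x\in L$, we write $\chi_x\in K[X]$ for the characteristic polynomial of $x$.

\begin{lemma}\label{lem:fermat}
Let $d\ge1$ and $N\ge d+2$.
There are a projective $\Zz[1/N]$-scheme $Z_{N,d}$ and a morphism $\pi\colon Z_{N,d}\to\Pp^d$ with the following properties.
\begin{enumerate}
\item If $N\ne0$ in $K$, $[L:K]=d$, and $x\in L$ satisfies $1+x^N\in L^{\times N}$, then $\chi_x\in\pi(Z_{N,d}(K))$.
\item If $T$ is a local Weil domain in which $N$ is a unit, then every point of $\pi(Z_{N,d}(\Frac T))$ is represented by a polynomial over $T$ having a unit among its coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the smooth plane curve over $\Zz[1/N]$ with affine equation $y^N=1+x^N$.
It has the section $(0,1)$.
Let $Z=Z_{N,d}$ be its $d$th symmetric power, which parametrizes effective divisors of degree $d$ \cite[9.3]{BLR}.
The morphism $x\colon C\to\Pp^1$ induces a morphism $\pi$ from $Z$ to the $d$th symmetric power of $\Pp^1$, which is $\Pp^d$.
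In (1) we have an $L$-point $(x,y)$ of $C$.
Its pushforward to $C_K$ is a divisor of degree $d$, which $\pi$ sends to $\chi_x$.

The Jacobian $J$ of $C$ is a projective abelian scheme \cite[9.4]{BLR}.
The section gives a proper morphism $Z\to J$ whose nonempty geometric fibres are, as schemes, complete linear systems \cite[8.2]{BLR}.
On a geometric fibre of $C$ the canonical bundle is $\mathcal O(N-3)$, and a subscheme of length $d$ of the plane imposes independent conditions on forms of degree $N-3\ge d-1$.
By Riemann--Roch each of our linear systems is therefore a reduced point.
So $Z\to J$ is a closed immersion.
In (2) it follows that $Z(\Frac T)=Z(T)$.
Finally, as $T$ is local, a point of $\Pp^d(T)$ has coordinates in $T$ one of which is a unit.
\end{proof}

\section{Discs}\label{sec:discs}
A \textbf{$t$-domain} is a domain $R$ with a distinguished nonzero element $t$ such that $tR$ is prime and $\bigcap_jt^jR=0$.
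Then $O=R_{tR}$ is a discrete valuation ring with uniformizer $t$, and $R\cap t^jO=t^jR$.
If $R$ is $t$-adically complete it follows that
\begin{equation}\label{eq:closed}
\textstyle\bigcap_j(R+t^jO)=R.
\end{equation}
A bar denotes reduction modulo $t$.

A ring is \textbf{countably compact} if a countable system of polynomial equations over it has a solution whenever each finite subsystem has one.
Every $\aleph_1$-saturated ring is countably compact.
A \textbf{disc} is a countably compact $t$-domain $T$ such that $T/tT$ is a valuation ring of rank one.
One should think of the bounded functions on an open disc over a spherically complete field.
Lemma~\ref{lem:gcd} is then in the spirit of Lazard's work on divisors \cite{Lazard}, and Proposition~\ref{prop:disc-weil} is in the spirit of Cherry's work on analytic maps to abelian varieties \cite{Cherry}.

\begin{lemma}\label{lem:disc}
A disc $T$ is $t$-adically complete and is a henselian local ring.
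Any local finite \'etale $T$-algebra is a disc.
\end{lemma}

\begin{proof}
Countable compactness provides limits for Cauchy sequences in $T$ and in the valuation ring $V=T/tT$.
So $V$ is a henselian local ring, and hence so is $T$.
Let $T'$ be local and finite \'etale over $T$.
It is a finite free $T$-module, so it is countably compact, $t$-torsion-free and $t$-adically separated.
The ring $T'/tT'$ is a normal local domain which is finite and free over $V$, hence a valuation ring of rank one.
It follows that $T'$ is a domain, and so a disc.
\end{proof}

\begin{lemma}\label{lem:gcd}
Let $T$ be a disc, and let $x_0,\ldots,x_r\in\Frac T$ be not all zero.
Then
\[M=\{m\in\Frac T: mx_0,\ldots,mx_r\in T\}\]
is a principal fractional ideal.
So $T$ is a GCD domain, and in particular is normal.
\end{lemma}

\begin{proof}
After reordering and scaling, $x_0=1$ and all $x_i$ lie in $O$.
Then $M$ is an ideal of $T$ which is not contained in $tT$, and $M\cap tT=tM$.
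Ideals in a rank one valuation ring are countably generated, so there are $m_1,m_2,\ldots\in M$ whose reductions generate the image of $M$ in $T/tT$.
Consider the equations
\[
mx_i=c_i\quad(0\le i\le r),\qquad m_k=mu_k+tu_k'\quad(k\ge1)
\]
in the unknowns $m,c_i,u_k,u'_k$, with denominators cleared.
Any finitely many of them are solved by taking $m$ to be a suitable $m_k$.
So there is $m\in M$ with $M\subseteq mT+tT$, whence $M=mT+tM$.
Iterating and using completeness gives $M=mT$.
\end{proof}

The next proof follows the pattern of descent in the Mordell--Weil theorem.

\begin{proposition}\label{prop:disc-weil}
Every disc is a Weil domain.
\end{proposition}

\begin{proof}
Let $T$ be a disc with fraction field $K$.
Put $V=T/tT$ and $F=\Frac V$, and let $v\colon F^\times\to\Rr$ be the valuation.
Let $A$ be a projective abelian scheme over $T$, of relative dimension $g$.
By properness $A(K)=A(O)$ and $A(F)=A(V)$.
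For $j\ge1$ let $A_j$ be the kernel of $A(O)\to A(O/t^jO)$.
By smoothness and completeness each map $A(T)\to A(T/t^jT)$ is onto.
In particular $A(K)=A(T)+A_1$, and we must show that $A_1\subseteq A(T)$.

\medskip\noindent
\emph{Step 1: lattices.}
Let $P\in A(K)$, and let $\cM$ be a line bundle on $A$ generated by global sections $s_0,\ldots,s_r$.
By Lemma~\ref{lem:gcd} there is a smallest free rank one $T$-submodule $\Lambda_P(\cM)$ of the $K$-line $P^*\cM$ containing all $s_i(P)$.
Let $s$ be any global section.
For each valuation ring $W$ between $T$ and $K$ the point $P$ extends to $W$, so $s(P)\in\sum_iWs_i(P)\subseteq W\Lambda_P(\cM)$.
As $T$ is normal, $s(P)\in\Lambda_P(\cM)$.
Thus $\Lambda_P(\cM)$ does not depend on the $s_i$.

If two tuples $(x_i)$ and $(y_k)$ in $T$ have gcd $1$ then so does $(x_iy_k)$.
Hence $\Lambda_P$ commutes with tensor products.
Every line bundle on $A$ has the form $\cM_1\otimes\cM_2^{-1}$ with $\cM_1,\cM_2$ globally generated.
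So $\Lambda_P$ extends uniquely to all line bundles, compatibly with isomorphisms and tensor products, and $\Lambda_P(\mathcal O_A)=T$.

\medskip\noindent
\emph{Step 2: division.}
Let $P\in A_1$ and let $n\geq 1$ be a unit in $T$.
We claim that, after replacing $T$ by a local finite \'etale extension, $P=nQ$ for some $Q\in A_1$.
By Lemma~\ref{lem:disc} we may suppose that $A[n]$ and $\mu_n$ are constant, so that $A[n]\cong\mu_n^{2g}$.
The $A[n]$-torsor $[n]\colon A\to A$ is then a fibre product of $2g$ torsors under $\mu_n$.
Each of these is given by a line bundle $\cM$ and an isomorphism $\varphi\colon\cM^{\otimes n}\to\mathcal O_A$, and its fibre over $P$ is the scheme of $e\in P^*\cM$ with $\varphi(e^{\otimes n})=1$.
If $e_0$ generates $\Lambda_P(\cM)$ then $\varphi(e_0^{\otimes n})\in T^\times$ by Step 1.
These $2g$ units become $n$th powers in a local finite \'etale extension, and there we find $Q$ with $nQ=P$.
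The reduction of $Q$ is $n$-torsion, so after subtracting a point of $A[n]$ we have $Q\in A_1$.

\medskip\noindent
\emph{Step 3: heights.}
Let $P\in A_1$ and let $\cM$ be globally generated.
As $T$ is local, there is a global section $s$ which generates $\cM$ along the zero section.
Write $s(P)=me$, where $e$ generates $\Lambda_P(\cM)$.
Every ratio $s'(P)/s(P)$, with $s'$ a global section, lies in $O$, so $m\in T\setminus tT$.
Set $h(P,\cM)=v(\bar m)$.
A different choice of $s$ or $e$ multiplies $\bar m$ by a unit of $V$, so $h$ is well defined.
By Step 1 it is additive in $\cM$.
Generating sections pull back to generating sections, so $h(nP,\cM)=h(P,[n]^*\cM)$.

Embed $A$ in $\Pp^r_T$ by a symmetric very ample line bundle $\cL$, in such a way that the zero section is $(1:0:\cdots:0)$.
Put $h(P)=h(P,\cL)$.
We have $[n]^*\cL\cong\cL^{\otimes n^2}$ by the theorem of the cube, so
\begin{equation}\label{eq:quad}
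h(nP)=n^2h(P).
\end{equation}
Write $P\in A_1$ as $(1:x(P))$ with $x(P)\in (tO)^r$.
Then $h(P)$ is the least value of $v(\bar m)$, where $m\in T\setminus tT$ and $mx(P)\in T^r$.

For $P\in A_j$ let $\theta_j(P)\in F^r$ be the reduction of $t^{-j}x(P)$.
Then $\theta_j$ is the usual homomorphism $A_j\to\Lie(A)\otimes_TF$ with kernel $A_{j+1}$, where $\Lie(A)$ is viewed as a direct summand of $T^r$.
If $m\in T$ and $mx(P)\in T^r$ then $mx(P)\in (t^jT)^r$, so $\bar m\theta_j(P)\in V^r$.
Writing $v$ of a vector for the least value of a coordinate, we obtain
\begin{equation}\label{eq:lower}
v(\theta_j(P))\ge-h(P).
\end{equation}

\medskip\noindent
\emph{Step 4: descent.}
Let $P\in A_j$, and fix $b\in T\setminus tT$ with $bx(P)\in T^r$.
Given $n$ invertible in $T$, pass to a larger disc in which $P=nQ$ with $Q\in A_1$, and extend $v$.
The groups $A_i/A_{i+1}$ have no $n$-torsion, so $Q\in A_j$ and $\theta_j(P)=n\theta_j(Q)$.
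Applying \eqref{eq:quad} and \eqref{eq:lower} in the larger disc gives
\[
v(\theta_j(P))=v(\theta_j(Q))\ge-h(Q)=-h(P)/n^2\ge-v(\bar b)/n^2.
\]
The outer terms are computed in the original disc, and $n$ can be arbitrarily large.
So $\theta_j(P)\in V^r$, that is, $\theta_j(P)\in\Lie(A)\otimes_TV$.
As $A(T)\to A(T/t^{j+1}T)$ is onto, some point of $A(T)\cap A_j$ has the same image under $\theta_j$.
Thus $A_j=(A(T)\cap A_j)+A_{j+1}$ for all $j$.
It follows that for $P\in A_1$ the coordinates of $x(P)$ lie in $T+t^jO$ for all $j$.
By \eqref{eq:closed} they lie in $T$, so $P\in A(T)$.
\end{proof}

We next show that there are enough maps to discs.
For a normal Noetherian domain one would localize at a height one prime.
The next lemma provides a replacement.

\begin{lemma}\label{lem:localize}
Let $R$ be a domain, $0\ne t\in R$, and suppose that $D=R/tR$ is a completely integrally closed domain.
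Let $z\in\Frac(D)\setminus D$.
There is a domain $R'\supseteq R$ such that $W=R'/tR'$ is a valuation ring, $D\to W$ is injective, and $z\notin W$.
\end{lemma}

\begin{proof}
Say that $\lambda\in D$ \emph{compares} the nonzero elements $e,f\in D$ if $\lambda e\in fD$ or $\lambda f\in eD$.
We claim that for each $n\ge1$ the following holds.
\begin{itemize}
\item[$(*_n)$] For all nonzero $e,f\in D$ and all $y\in\Frac(D)\setminus D$, some $\lambda$ comparing $e,f$ satisfies $\lambda^ny\notin D$.
\end{itemize}
Let $J=(e,f)$ and $J^{-1}=\{u\in\Frac D:uJ\subseteq D\}$.
The ideal $H=JJ^{-1}$ is generated by the elements $eu$ and $fu$ with $u\in J^{-1}$, and each of these compares $e,f$.
If $y'H\subseteq D$ then $y'J^{-1}\subseteq J^{-1}$, so $e(y')^k\in D$ for all $k$, so $y'\in D$.
Now suppose that $\lambda^ny\in D$ for all $\lambda$ comparing $e,f$.
For any $n$ such elements we have $(\lambda_1\cdots\lambda_ny)^n=\prod_i\lambda_i^ny\in D$, so $\lambda_1\cdots\lambda_ny\in D$.
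Thus $yH^n\subseteq D$, and $n$ applications of the previous observation give $y\in D$.
This proves $(*_n)$, which is a first-order property of $(R,t)$.

We build an elementary chain $R=R_0\preceq R_1\preceq\cdots$ and multiplicative sets $\{1\}=\Sigma_0\subseteq\Sigma_1\subseteq\cdots$, with $\Sigma_i\subseteq D_i=R_i/tR_i$.
We require that $\sigma z\notin D_i$ for all $\sigma\in\Sigma_i$, and that each pair of nonzero elements of $D_i$ is compared by a member of $\Sigma_{i+1}$.
Given $\sigma\in\Sigma_i$, an exponent $n$, and finitely many pairs, repeated use of $(*_n)$ yields $\lambda_1,\ldots,\lambda_k\in D_i$ comparing these pairs with $\sigma\lambda_1^n\cdots\lambda_k^nz\notin D_i$.
The same then holds with $\sigma\lambda_1^n\cdots\lambda_k^n$ replaced by any of its divisors.
So the compactness theorem gives $R_{i+1}$ and $\Sigma_{i+1}$.

Let $R'$ be the localization of $\bigcup_iR_i$ at the preimage of $\bigcup_i\Sigma_i$.
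In $R'/tR'$, of any two elements one divides the other, and $z\notin R'/tR'$.
\end{proof}

\begin{proposition}\label{prop:separate}
Let $R$ be a $t$-domain with $R/tR$ completely integrally closed.
Let $a\in R$ and $b\in R\setminus tR$, and suppose that $a/b\notin\bigcap_j(R+t^jO)$.
Then there is a homomorphism from $R$ to a disc $T$, sending $t$ to $t$, such that $b\notin tT$ and $a\notin bT$.
\end{proposition}

\begin{proof}
Take $j\ge0$ maximal with $a/b\in R+t^jO$, and write $a=br+t^ja'$ with $r,a'\in R$.
Then $\bar b$ does not divide $\bar a'$.
In a disc with $b\notin tT$, the element $b$ divides $a$ only if it divides $a'$.
So we may suppose that $z=\bar a/\bar b\notin R/tR$.
Then $\bar bz^k\notin R/tR$ for some $k$.
Lemma~\ref{lem:localize}, followed by an elementary extension, gives an $\aleph_1$-saturated domain $R'\supseteq R$ such that $W=R'/tR'$ is a valuation ring containing $R/tR$, and $\bar bz^k\notin W$.
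In particular $\bar b$ is a nonzero nonunit of $W$.

Let $\Sigma$ be the set of $\sigma\in R'$ such that every power of $\bar\sigma$ divides $\bar b$ in $W$.
It is multiplicative because $W$ is a valuation ring.
Put
\[
B=\Sigma^{-1}R',\qquad \nfrak=\textstyle\bigcap_n(t^n,b^n)B,\qquad T=B/\nfrak.
\]

We first check that $B$ is countably compact.
Consider a finitely solvable sequence of equations over $B$, and let $\sigma_i\in\Sigma$ be a common denominator for a solution of the first $i$ of them.
By saturation some $\sigma\in\Sigma$ is divisible by every $\sigma_i$.
So the system is finitely solvable in $\sigma^{-1}R'$, and by saturation it is solvable there.
An equation $f=0$ over $T$ amounts to the equations $f=t^nu_n+b^nu_n'$, $n\ge1$, over $B$, in new unknowns $u_n,u'_n$.
Hence $T$ is also countably compact.

The ring $W'=B/tB$ is a localization of $W$.
By the definition of $\Sigma$, the element $\bar b$ is a nonzero nonunit of $W'$ which divides a power of each nonunit.
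So $V=W'/\bigcap_n\bar b^nW'$ is a valuation ring of rank one in which $\bar b\ne0$.
If $x\in\bigcap_n(t,b^n)B$ then the equations $x=ty+b^nc_n$, $n\geq 1$, are finitely solvable in $B$, hence solvable, and so $x\in tB+\nfrak$.
Therefore $T/tT=V$.

As $tB$ is a prime not containing $b$, the relation $tx\in(t^{n+1},b^{n+1})B$ implies $x\in(t^n,b^n)B$.
So $t$ is a nonzerodivisor on $T$.
By the definition of $\nfrak$ we have $\bigcap_nt^nT=0$.
As $T/tT$ is a domain, $T$ is a domain, and hence a disc.

Finally suppose that $a\in bT$.
Then $\bar a\in\bar bW'$, so $\bar\sigma z\in W$ for some $\sigma\in\Sigma$.
As $\bar\sigma^k$ divides $\bar b$ we get $\bar bz^k\in W$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:V}
If $V$ is a valuation ring of rank one then $V[[t]]$ is a Weil domain.
\end{corollary}

\begin{proof}
Let $R=V[[t]]$, let $A\subseteq\Pp^r_R$ be an abelian scheme, and let $P\in A(\Frac R)$.
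After permuting coordinates, $P=(b:a_1:\cdots:a_r)$ with entries in $R$, where $\bar b$ is nonzero and divides every $\bar a_i$.
Suppose that some $a_i\notin bR$.
By \eqref{eq:closed} and Proposition~\ref{prop:separate} there is a map to a disc $T$ with $b\notin tT$ and $a_i\notin bT$.
By Proposition~\ref{prop:disc-weil} we have $(b,a_1,\ldots,a_r)=e\cdot(u_0,\ldots,u_r)$, where $e$ and the $u_l$ lie in $T$ and some $u_l$ is a unit.
As $\bar e\ne0$, the element $\bar u_0$ divides every $\bar u_l$.
So $u_0$ is a unit and $a_i\in bT$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} in cases (a) and (c)}
\textbf{In this section $L$ is an extension of $K=\Frac(R)$ of finite degree $d$.}
In each case we have a valuation $v$ on $K$, and $\cW$ is the finite set of its extensions to $L$.
If $x\in\Omega_d(L,\cW)$ then every root of $\chi_x$ has positive value under any extension of $v$ to the algebraic closure.
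So the non-leading coefficients of $\chi_x$ have positive value.

In case (a), put $v(a)=\max\{j:a\in I_j\}$ for nonzero $a\in R$.
As $\gr R$ is a domain and $I_1\ne0$, this defines a nontrivial discrete valuation on $K$.
The members of $\cW$ are also discrete, so case (a) follows from the next proposition.

\begin{proposition}\label{prop:a}
Suppose that $R$ has a Krull filtration with $I_1\neq 0$.
If $x\in\Omega_d(L,\cW)$ then $\chi_x\in R[X]$.
\end{proposition}

\begin{proof}
Let $t$ be a variable, put $I_j=R$ for $j<0$, and form the Rees algebra
\[\widetilde R=\bigoplus_{j\in\Zz}I_jt^{-j}\subseteq R[t,t^{-1}].\]
It is a $t$-domain with $\widetilde R/t\widetilde R=\gr R$.
The valuation of $O=\widetilde R_{t\widetilde R}$ restricts to $v$ on $K$.

Suppose that a coefficient $c$ of $\chi_x$ is not in $R$.
Write $c=a_0/b_0$ with $a_0,b_0\in R$.
If $c\in\widetilde R+t^jO$ then $a_0\in b_0\widetilde R+t^j\widetilde R$, and taking degree zero parts gives $a_0\in b_0R+I_j$.
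As $b_0R$ is closed, this fails for some $j$.

For each $N\in\{d+2,d+3\}$ outside $t\widetilde R$, Lemma~\ref{lem:fermat}.1 gives a $K$-point of $Z_{N,d}$ lying over $\chi_x$.
By properness it gives an $O$-point.
Choose $b\in\widetilde R\setminus t\widetilde R$ so that these points are defined over $\widetilde R[1/b]$ and $b\chi_x\in\widetilde R[X]$.
The non-leading coefficients of $b\chi_x$ then lie in $t\widetilde R$.
By Proposition~\ref{prop:separate} there is a map from $\widetilde R$ to a disc $T$ such that $b\notin tT$ and the image $\chi$ of $\chi_x$ under $\widetilde R[1/b]\to\Frac T$ is not in $T[X]$.

Some $N\in\{d+2,d+3\}$ is a unit in $T$.
This $N$ is not in $t\widetilde R$, so $\chi\in\pi(Z_{N,d}(\Frac T))$.
By Proposition~\ref{prop:disc-weil} and Lemma~\ref{lem:fermat}.2, some multiple $e\chi$ lies in $T[X]$ and has a unit coefficient.
Its leading coefficient is $e$, so $e\in T$.
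If $c'$ is any other coefficient then $bc'\in tT$, so $c'\in tT$.
Hence $e$ is a unit and $\chi\in T[X]$, a contradiction.
\end{proof}

In case (c), let $v$ be the valuation given by the Gauss norm $|\cdot|$.
The residue fields of the members of $\cW$ are function fields in $n\ge1$ variables, so Fact~\ref{fact:basic}.2 applies to them.
Thus case (c) follows from the next proposition.

\begin{proposition}
Suppose that $R=k^\circ\langle X_1,\ldots,X_n\rangle$.
If $x\in\Omega_d(L,\cW)$ then $\chi_x\in R[X]$.
\end{proposition}

\begin{proof}
Suppose that a coefficient $c$ of $\chi_x$ is not in $R$.
As $|c|<1$, it is not in the Tate algebra $R[1/\varpi]$.
That algebra is a factorial Jacobson ring whose maximal ideals have residue fields finite over $k$ \cite[5.2.6, 6.1.2]{BGR}.
So there are a finite extension $k'/k$, a point $\xi$ of the closed unit polydisc over $k'$, and $a,b\in R$ with $c=a/b$ and $b(\xi)=0\ne a(\xi)$.

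Let $V$ be the valuation ring of the Gauss norm on $k'(Y_1,\ldots,Y_n)$, and give $V[[t]]$ the supremum norm on coefficients.
Translation by $\xi$ preserves the Gauss norm, so the substitution $X_i\mapsto\xi_i+tY_i$ is an isometric embedding $R\to V[[t]]$.
We treat it as an inclusion.
Then $t$ divides $b$ and not $a$, so $c\notin V[[t]]$.

One of $d+2,d+3$ is a unit in $V[[t]]$.
By Corollary~\ref{cor:V} and Lemma~\ref{lem:fermat}, some multiple $e\chi_x$ is a polynomial over $V[[t]]$ with a unit coefficient.
Here $e\in V[[t]]$ is not a unit, as $c\notin V[[t]]$.
So $ea'/b'$ is a unit for some non-leading coefficient $a'/b'$ of $\chi_x$, where $a',b'\in R$.
Then $a'$ divides $b'$ in $V[[t]]$, so $|b'|\le|a'|$.
This contradicts $|a'/b'|<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} in case (b)}
We use the following results from commutative algebra.
They are, in order, \cite{Marot}, \cite[Tag 032D]{Stacks} together with \cite[32.1]{Nagata}, \cite[33.10]{Nagata}, and \cite[Theorem 67]{Kaplansky}.

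\begin{fact}\label{fact:ca}
\leavevmode
\begin{enumerate}
\item If $A$ is Noetherian and $I$-adically complete and $A/I$ is Nagata, then $A$ is Nagata.
\item The normalization of a complete Noetherian local domain is finite over it, is local, and is finite over a regular local subring.
\item The normalization of a Noetherian domain is a Krull domain.
\item Let $E$ be a normal local domain. If $x\in\Frac(E)^\times$ is a root of a polynomial over $E$ with a unit coefficient, then $x\in E$ or $1/x\in E$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:descend}
Let $A\to A'$ be a faithfully flat map of Noetherian rings, with $A$ a domain.
Then $A$ embeds in $A'/P$ for each minimal prime $P$ of $A'$.
An element of $\Frac(A)$ which is integral over every such $A'/P$ is integral over $A$.
\end{lemma}

\begin{proof}
The first claim holds as nonzero elements of $A$ are nonzerodivisors on $A'$.
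Let $a/b$ be integral over every $A'/P$.
Lift the integral equations to $A'$ and multiply them.
The result takes a nilpotent value at $a/b\in A'[1/b]$, so a power of it vanishes there.
Thus $a^n\in(a^{n-1}b,\ldots,b^n)A'$ for some $n$, and faithful flatness gives the same relation in $A$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $B$ be a normal Nagata domain and $t\in B$ a nonzero nonunit.
There are only finitely many primes $\qfrak\ni t$ such that $B_\qfrak$ has depth at most two and is not regular.
\end{lemma}

\begin{proof}
Let $\rfrak=\sqrt{tB}$, and let $U$ be the complement of the union of the minimal primes of $tB$.
The ring $U^{-1}B$ is a semilocal Dedekind domain, hence a principal ideal domain.
The normalization of $B/\rfrak$ in $U^{-1}(B/\rfrak)$ is finite.
So there is $c\in U$ such that $\rfrak B[1/c]$ is principal and $(B/\rfrak)[1/c]$ is normal.
As $B$ is normal, $t,c$ is a regular sequence at every prime containing both.

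Suppose that $t\in\qfrak$ and $\depth B_\qfrak\le2$.
If $c\in\qfrak$ then $\qfrak$ is one of the finitely many associated primes of $B/(t,c)$.
If $c\notin\qfrak$ then $\rfrak B_\qfrak$ is principal, and $B_\qfrak/\rfrak B_\qfrak$ is a normal local ring of depth at most one.
This quotient is therefore regular, and so is $B_\qfrak$.
\end{proof}

\begin{lemma}\label{lem:nagata}
Let $B$ be a normal Nagata domain, and let $t\ne0$ lie in its Jacobson radical.
There are $d\ge1$ and a finite set $\cW$ of discrete valuations on $\Frac B$, each positive at $t$, such that $\Omega_d(\Frac B,\cW)\subseteq B$.
\end{lemma}

\begin{proof}
Consider the normalizations $E$ of the rings $\widehat{B_\qfrak}/P$, where $\qfrak$ is one of the exceptional primes of Lemma~\ref{lem:finite} and $P$ is a minimal prime of the completion.
There are finitely many of these.
For each one choose a regular local subring $T$ over which it is finite, and a height one prime of $E$ containing $t$.
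Let $d\ge1$ bound the degrees $[\Frac E:\Frac T]$.
Let $\cW$ consist of the valuations induced on $\Frac B$ by the chosen primes, together with the valuations at the minimal primes of $tB$.

Suppose that $x\in\Omega_d(\Frac B,\cW)$ is not in $B$.
Then $x\notin B_\pfrak$ for some height one prime $\pfrak$, and $t\notin\pfrak$ by the choice of $\cW$.
The ideal $\pfrak+tB$ is proper, as $t$ lies in the Jacobson radical.
Let $\qfrak$ be a prime minimal over it, so $x\notin B_\qfrak$.
If $0\ne b\in\pfrak$ then $\pfrak$ is associated to $B/bB$, so
\[\depth B_\qfrak-1=\depth(B_\qfrak/bB_\qfrak)\le\dim(B_\qfrak/\pfrak B_\qfrak)=1.\]
If $B_\qfrak$ is regular, put $E=T=B_\qfrak$.
Otherwise $\qfrak$ is exceptional, and by Lemma~\ref{lem:descend} one of the pairs $T\subseteq E$ above has $x\notin E$.
In both cases $x\notin E$, and some $w\in\cW$ is the restriction of a valuation which is non-negative on $E$.

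One of $d+2,d+3$ is a unit in $T$.
Apply Fact~\ref{fact:weil} and Lemma~\ref{lem:fermat} to the extension $\Frac E/\Frac T$, which has degree at most $d$.
We see that $x$ is a root of a polynomial over $T$ with a unit coefficient.
By Fact~\ref{fact:ca}.4 we have $1/x\in E$, contradicting $w(x)>0$.
\end{proof}

We now prove case (b).
The hypotheses pass to any finite $R$-subalgebra of $L$, so we may suppose that $L=K$.
Fix a nonzero $t\in I$.
The $I$-adic completion $\widehat R$ is faithfully flat over $R$, and is Nagata by Fact~\ref{fact:ca}.1.
Let $B_1,\ldots,B_s$ be the normalizations of its quotients by minimal primes.
Each $B_i$ is finite over $\widehat R$, so Lemma~\ref{lem:nagata} applies to $B_i$ and $t$.
The proof of that lemma allows any sufficiently large $d$, so we may use one $d$ for all $i$.
Let $\cW$ be the set of restrictions to $K$ of the resulting valuations.
They are discrete, and nontrivial because they are positive at $t$.
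Every element of $\Omega_d(K,\cW)$ lies in all $B_i$, and hence in $S$ by Lemma~\ref{lem:descend}.
This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:def}]
Let $S$ be the normalization.
By Theorem~\ref{thm:main} there are an \'etale image $U$ and a nonzero $a\in S$ with $aS\subseteq U\subseteq S$.
As $S$ is a Krull domain, some integer $k\geq 1$ exceeds the value of $a$ at every height one prime of $S$.
Then $ax^k\in S$ implies $x\in S$.
So $S$ is the preimage of $U$ under $x\mapsto ax^k$, and is an \'etale image by Fact~\ref{fact:basic}.1.
\end{proof}

\section{Proof of Theorem~\ref{thm:series}}
\textbf{In this section $D$ is a domain with fraction field $F$, $\mathbf t=(t_1,\ldots,t_n)$, $R=D[[\mathbf t]]$ and $K=\Frac(R)$.}
Let $\ord$ be the valuation given by the order of a series, and put $\Omega(D)=\Omega_1(K,\{\ord\})$.
If $D\subseteq D'$ then $\Omega(D)\subseteq\Omega(D')$.
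If $D$ is completely integrally closed then so is $D[\mathbf t]$ \cite[V, \S1, no.~4]{Bourbaki}, and so the $(\mathbf t)$-adic filtration is a Krull filtration.
Proposition~\ref{prop:a} therefore gives
\begin{equation}\label{eq:omega}
\Omega(D)\subseteq D[[\mathbf t]]\quad\text{whenever $D$ is completely integrally closed.}
\end{equation}

\begin{lemma}\label{lem:Rc}
The ring $R^c$ has nonzero Jacobson radical, and the $R^c$-adic topology refines $\cE_K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hensel} it suffices to verify \eqref{H} for the ideal $t_1R^c$.
Any $h\in t_1R^c[Y]$ lies in $t_1B[Y]$ for a finitely generated $R$-subalgebra $B\subseteq R^c$, and $B\subseteq c^{-1}R$ for some nonzero $c\in R$.
The module $c^{-1}R$ is $t_1$-adically complete, so the inclusion extends to a map from the $t_1$-adic completion $\widehat B$ to $c^{-1}R$.
This map is multiplicative, by continuity in $c^{-2}R$.
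Its image is a ring contained in $c^{-1}R$, hence in $R^c$.
Now $Y+h(Y)$ has a root in $\widehat B$, and so has one in $R^c$.
\end{proof}

We prove Theorem~\ref{thm:series}.1. The first implication is modelled on \cite[Section 3]{DWY}.
Suppose that $\cE_K$ is the $R$-adic topology.
By Lemma~\ref{lem:Rc} the ring $R$ is $R^c$-adically open, so $fR^c\subseteq R$ for some nonzero $f\in R$.
As $D^c\subseteq R^c$, any nonzero coefficient $c$ of $f$ satisfies $cD^c\subseteq D$.
Conversely suppose that $cD^c\subseteq D$ with $c\neq0$.
Then anything almost integral over $D^c$ is almost integral over $D$, so $D^c$ is completely integrally closed.
As $cD^c[[\mathbf t]]\subseteq R\subseteq D^c[[\mathbf t]]$, the rings $R$ and $D^c[[\mathbf t]]$ define the same topology on $K$.
Apply case (a) of Theorem~\ref{thm:main} to the latter.

For Theorem~\ref{thm:series}.2 it suffices, by Lemmas~\ref{lem:open} and~\ref{lem:Rc}, to show that each $x\in\Omega(D)$ lies in $R^c$.

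First let $D$ be Noetherian, with normalization $D'$.
By Fact~\ref{fact:ca}.3 the ring $D'$ is completely integrally closed, so $x\in D'[[\mathbf t]]$ by \eqref{eq:omega}.
The completion of $R$ at a maximal ideal is $\widehat{D_\mfrak}[[\mathbf t]]$ for a maximal ideal $\mfrak$ of $D$.
Its quotients by minimal primes are the rings $(\widehat{D_\mfrak}/P)[[\mathbf t]]$ with $P$ a minimal prime of $\widehat{D_\mfrak}$.
The normalization $E$ of $\widehat{D_\mfrak}/P$ is finite and contains $D'$.
So $x\in E[[\mathbf t]]$ is integral over $(\widehat{D_\mfrak}/P)[[\mathbf t]]$.
By Lemma~\ref{lem:descend}, $x$ is integral over each localization of $R$ at a maximal ideal, and hence over $R$.

Now let $D$ be normal.
For each $N\in\{3,4\}$ which is nonzero in $K$, take $y_N\in K$ with $y_N^N=1+x^N$.
By \eqref{eq:omega} we have $x\in F[[\mathbf t]]$, and so $y_N\in F[[\mathbf t]]$ as that ring is normal.
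Let $b\in R$ be a common denominator of $x$ and the $y_N$.
Let $b_0$ be its first nonzero coefficient in the degree-lexicographic order.
Solving for the coefficients one at a time shows that $x$ and the $y_N$ lie in $D[1/b_0][[\mathbf t]]$.
We claim that $b_0x^k\in R$ for all $k$.

It suffices to show that $b_0x^k\in W[[\mathbf t]]$ for each valuation ring $W$ between $D$ and $F$.
This is clear if $b_0$ is a unit of $W$.
Otherwise put $\pfrak=\bigcap_jb_0^jW$ and $\qfrak=\sqrt{b_0W}$.
Then $W[1/b_0]=W_\pfrak$, and $V=W_\qfrak/\pfrak$ is a rank one valuation ring of the field $W_\pfrak/\pfrak$.
Reduce $x$ and the $y_N$ coefficientwise modulo $\pfrak$.
As $b$ has nonzero reduction, the results lie in $\Frac(V[[\mathbf t]])$.
So the reduction of $x$ lies in $\Omega(V)$, and hence in $V[[\mathbf t]]$ by \eqref{eq:omega}.
Thus $x\in W_\qfrak[[\mathbf t]]$, and the claim follows since $b_0W_\qfrak\subseteq W$.
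This completes the proof of Theorem~\ref{thm:series}.

\begin{remark}\label{rem:normal}
Let $D\ne F$ be a valuation ring without a height one prime, and let $n=1$.
Then $\gr R=D[t_1]$ is normal, but the normalization $S$ of $R$ is not $\cE_K$-open.
Indeed $D^c=F$, so otherwise Lemma~\ref{lem:Rc} would give a nonzero $f\in R$ with $fF\subseteq S$.
Every nonzero element of $D$ would then divide a power of $f$, and so a power of its first nonzero coefficient.
That coefficient would lie in every nonzero prime of $D$, and the intersection of these primes would have height one.
\end{remark}

\section{Proof of Theorem~\ref{thm:example}}
We adjoin points of curves one after another, creating a new singular point each time while preserving the old ones.
The singularities come from degenerating a pointed curve to a monomial curve, as in Pinkham's work \cite{Pinkham}.
The quotient $R/tR$ resembles the domains with infinitely many cusps in \cite{Hochster}.

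Call a $\Qq[t]$-algebra $R$ \textbf{admissible} if it is a $t$-adically complete Noetherian domain, $t\ne0$, and $R/tR$ is a one-dimensional domain.
Call it \textbf{good} if moreover $\widehat{R_\mfrak}$ is normal for each maximal ideal $\mfrak$.
A good ring is normal and two-dimensional, and $\Qq[[s,t]]$ is good.
An \textbf{extension} of admissible rings is a $\Qq[t]$-algebra map $R\to R'$ such that $R/tR\to R'/tR'$ is flat and $\mfrak R'$ is maximal for each maximal ideal $\mfrak$ of $R$.
Such a map is faithfully flat modulo $t$, and so is injective.
If $R$ is good, say that $u\in\Frac R$ \textbf{has a simple zero} over $R$ if it has value $1$ at a height one prime of some $\widehat{R_\mfrak}$.
Such an element is not a square.

\begin{lemma}\label{lem:persist}
Let $R\to R'$ be an extension with $R$ good, and let $\mfrak$ be a maximal ideal of $R$.
Then the completion of $R'$ at $\mfrak R'$ is normal.
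If $R'$ is good, then an element with a simple zero over $R$ has a simple zero over $R'$.
\end{lemma}

\begin{proof}
Put $\mfrak'=\mfrak R'$.
By the local criterion for flatness, $\widehat{R_\mfrak}\to\widehat{R'_{\mfrak'}}$ is flat.
Its closed fibre is an extension of fields of characteristic zero.
A flat local map of complete Noetherian local rings with geometrically regular closed fibre is regular \cite[Tag 07PM]{Stacks}.
Normality ascends along regular maps.
Moreover, under a faithfully flat regular map of normal domains, above each height one prime there is a height one prime with ramification index $1$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(R_\alpha)$ be a nonempty chain of good rings and extensions.
The $t$-adic completion $R$ of its union is a good extension of each $R_\alpha$.
\end{lemma}

\begin{proof}
The ring $R$ is $t$-torsion-free and complete.
Its quotient $D=R/tR$ is the union of the domains $D_\alpha=R_\alpha/tR_\alpha$, and is flat over each of them.
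For $\mfrak$ maximal in $D_\alpha$, the ring $D/\mfrak D$ is a union of fields, so $\mfrak D$ is maximal.
A nonzero prime of $D$ meets some $D_\alpha$ in a maximal ideal $\mfrak$, and so equals $\mfrak D$.
Thus $D$ is one-dimensional and its primes are finitely generated, so it is Noetherian.
It follows that $R$ is admissible.
Each maximal ideal of $R$ is extended from some $R_\alpha$, so $R$ is good by Lemma~\ref{lem:persist}.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $R$ be good with fraction field $K$.
Let $C$ be a smooth projective geometrically connected curve over $K$, let $c\in C(K)$, and let $u\in K(C)$ vanish to order one at a closed point $\xi\ne c$.
Then there are a good extension $R'$ of $R$ and a $K$-embedding $K(C)\to\Frac R'$ such that $u$ has a simple zero over $R'$.
\end{lemma}

\begin{proof}
For large $n$, Riemann--Roch gives $z,w\in K(C)$, regular away from $c$, with poles of exact orders $n$ and $n+1$ at $c$, and with $z(\xi)=0$.
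Scale them to have leading coefficient $1$ with respect to a uniformizer at $c$.
Then $K(C)=K(z,w)$ has degree $n$ over $K(z)$, and $w$ is integral over $K[z]$.
Comparing pole orders shows that its minimal equation has the form
\[
G(z,w)=w^n-z^{n+1}+\sum_{ni+(n+1)j<n(n+1)}c_{ij}z^iw^j=0 .
\]
Take a nonzero $a\in R$ with all $ac_{ij}\in tR$.
After replacing $z,w$ by $a^nz,a^{n+1}w$, all $c_{ij}$ lie in $tR$.

Put $D=R/tR$.
Let $\Sigma\subseteq D[z]$ be the multiplicative set of polynomials with nonzero constant term whose coefficients generate the unit ideal.
Let $B$ be the localization of $R[z]$ at the preimage of $\Sigma$.
It is a normal Noetherian domain with $t$ in its Jacobson radical.
Suppose that an ideal of $D[z]$ lies neither in $zD[z]$ nor in $\mfrak D[z]$ for any maximal ideal $\mfrak$ of $R$.
Then it contains some $f_0$ with $f_0(0)\ne0$, and some $f_1,\ldots,f_k$ whose coefficients together generate $D$.
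So it contains $f_0+\sum_{i\ge1}z^{e_i}f_i$, which is in $\Sigma$ if the $e_i$ grow fast enough.
Hence the maximal ideals of $B$ are $(t,z)B$ and the ideals $\mfrak B$, and $B/tB$ is one-dimensional.

Let $B'$ be the integral closure of $B$ in $K(C)$.
It is finite over $B$, as we are in characteristic zero.
Let $\pfrak$ be $tB$ or some $\mfrak B$.
Its residue field is a rational function field $\kappa(z)$, over which $G$ becomes the separable irreducible polynomial $w^n-z^{n+1}$.
So $B_\pfrak[w]$ is a local finite \'etale $B_\pfrak$-algebra.
It is therefore normal, and equals $B'\otimes_BB_\pfrak$.
In particular each $\mfrak B'$ is maximal.
By normality and going down, all associated primes of $B'/tB'$ lie over $tB$.
So $B'/tB'$ embeds in its localization at $tB$, which is a field.
Thus $B'/tB'$ is a one-dimensional domain.
It is flat over $D$, since at $\mfrak B'$ it is \'etale over a localization of $D[z]$, and its local rings above $(t,z)B$ contain $\Frac D$.

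It follows that the $t$-adic completion $R'$ of $B'$ is an admissible extension of $R$.
It contains $B'$, and the two rings have the same completions at maximal ideals.
Those at the ideals $\mfrak B'$ are normal by Lemma~\ref{lem:persist}.
Let $\nfrak$ be a maximal ideal of $B'$ above $(t,z)B$.
Then $B'_\nfrak$ is essentially of finite type over $R_{tR}$, a discrete valuation ring of characteristic zero, so it is excellent.
Hence $B'_\nfrak\to\widehat{B'_\nfrak}$ is regular and $\widehat{B'_\nfrak}$ is normal.
So $R'$ is good.

Finally, the local ring of $C$ at $\xi$ dominates $K[z]_{(z)}=B_{zB}$.
So it is the localization of $B'$ at a height one prime containing $z$.
Any maximal ideal $\nfrak$ containing this prime lies above $(t,z)B$.
As $B'_\nfrak\to\widehat{B'_\nfrak}$ is regular, $u$ has value $1$ at a height one prime of $\widehat{B'_\nfrak}$.
\end{proof}

\begin{lemma}\label{lem:plus}
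Each good ring $R$, with fraction field $K$, has a good extension $R^+$ with the following property.
For every \'etale morphism $f\colon Y\to\Aa^1$ of $K$-varieties with $0\in f(Y(K))$, there are $p,p'\in Y(\Frac R^+)$ such that $1+f(p)+f(p')$ has a simple zero over $R^+$.
\end{lemma}

\begin{proof}
By transfinite induction, using Lemmas~\ref{lem:persist} and~\ref{lem:limit} and base change, it suffices to treat one $f$.
Take $c\in Y(K)$ with $f(c)=0$.
Let $C$ be the smooth completion of the component of $Y$ through $c$. It is geometrically connected, as it has a rational point.
By Lemma~\ref{lem:hensel} the set $f(Y(K))$ is infinite.
So there is $p'\in Y(K)$ such that $-1-f(p')$ is neither $0$ nor a branch point of $f\colon C\to\Pp^1$.
The nonconstant function $u=1+f+f(p')$ on $C$ has only simple zeros, and $u(c)\ne0$.
Apply Lemma~\ref{lem:curve}, and let $p$ be the generic point of $C$.
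\end{proof}

We now prove Theorem~\ref{thm:example}.
Put $R_0=\Qq[[s,t]]$ and $R_{\alpha+1}=R_\alpha^+$, and use Lemma~\ref{lem:limit} at countable limit ordinals.
Let $R=\bigcup_{\alpha<\omega_1}R_\alpha$ and $K=\Frac R$.
Every countable subset of $R$ lies in some $R_\alpha$, so $R$ is $t$-adically complete.
By Lemma~\ref{lem:limit} it is a good extension of each $R_\alpha$.
This gives (1) and (2).

The set $\Omega=\{x\in K:1+x\in K^{\times2}\}$ is an $\cE_K$-neighbourhood of $0$.
Let $U=f(Y(K))$ be any \'etale image containing $0$.
The morphism $f$, together with a rational point above $0$, is defined over some $\Frac R_\alpha$.
By Lemmas~\ref{lem:plus} and~\ref{lem:persist} there are $x,x'\in U$ such that $1+x+x'$ has a simple zero over $R$.
Hence $U+U\not\subseteq\Omega$.
So addition on $K$ is not jointly continuous for the $\cE_K$-topology, which gives (3).

\section{Final remark}
Theorem~\ref{thm:series}.1 is an exact criterion, but the conditions in Theorem~\ref{thm:main} are only sufficient.
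Theorem~\ref{thm:example} shows that a criterion valid for all Noetherian henselian pairs must involve more than the finiteness of the normalization, and we have not found one.
We have also not identified $\cE_K$ for $K=\Frac(D[[t]])$ when $D$ is neither Noetherian nor normal and $D^c$ is not a fractional ideal of $D$.

\end{document}
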